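\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\res}{\!\upharpoonright\!}

\begin{document}

\title{Dense subsets of products of arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Halpern--L\"auchli Theorem holds for all finitely branching trees, while its density version has been known for finitely many
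homogeneous trees. We remove both restrictions. We characterize the finite tuples of trees that satisfy the density theorem, we prove a
density version of Laver's theorem on products of infinitely many trees, and we find the exact threshold for growing branching numbers.
The threshold is the following.
\medskip

\noindent \textit{Suppose that each node on level $n$ of $T_i$ has $b_i(n)\geq 2$ immediate successors, where $b_1,\dots,b_d$ are
nondecreasing, and let $L\subseteq\nn$ be infinite. Every subset of the level product of $(T_1,\dots,T_d)$ whose density is bounded away
from zero on the levels in $L$ contains the level product of infinite strong subtrees with a common level set, if and only if}
\[ \sum_{n\in L}\frac{1}{b_1(n)\cdots b_d(n)}=\infty. \]

The proofs are self-contained. They rest on an increment argument for box norms whose order grows with the branching.
\end{abstract}

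\maketitle

\section{Introduction}

\subsection{Statement of the problem and the main results}

When a partition theorem has a density version, one wants to know whether the two hold in the same generality. We study this question for
the Halpern--L\"auchli Theorem \cite{HL}. Throughout, a \emph{tree} is uniquely rooted, finitely branching and has no maximal nodes.
The \emph{level product} of $(T_1,\dots,T_d)$ is the union of the sets $T_1(n)\times\dots\times T_d(n)$. A \emph{vector strong subtree}
is a tuple of strong subtrees with a common level set (see \S 2.1).

\begin{thm}[Halpern and L\"auchli] \label{t:HL}
For every finite coloring of the level product of finitely many trees, some infinite vector strong subtree has a monochromatic level product.
\end{thm}

For a subset $D$ of the level product, let $D(n)$ be its part on level $n$, and put
$\dens(D(n))=|D(n)|/|T_1(n)\times\dots\times T_d(n)|$. A tree is \emph{spherically symmetric} if the number $b(n)$ of immediate successors
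of a node depends only on its level $n$. It is \emph{homogeneous} if $b(n)$ is a constant $b\geq 2$. The following theorem of Dodos,
Kanellopoulos and Karagiannis \cite{DKK} settled a conjecture of Laver.

\begin{thm} \label{t:DKK}
If $T_1,\dots,T_d$ are homogeneous and $\limsup_n\dens(D(n))>0$, then $D$ contains the level product of an infinite vector strong subtree.
\end{thm}

Dodos, Kanellopoulos and Tyros \cite{DKT1} proved a finite version which does not depend on the position of the dense levels. They also
point out that, because of examples of Bicker and Voigt \cite{BV}, homogeneity cannot simply be dropped. Three problems remain. For which
trees is Theorem \ref{t:DKK} true? If the set of dense levels is prescribed, how fast may the branching grow? And is there a density theorem
for infinitely many trees, as there is a partition theorem \cite{La}?

To answer the first question, write $T(m\,|\,t)$ for the set of nodes of $T(m)$ above $t$. Call an infinite set $L\subseteq\nn$
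\emph{convergent} for $T$ if the limit
\begin{equation} \label{e:limit}
\mu_L(t)=\lim_{m\in L}\frac{|T(m\,|\,t)|}{|T(m)|}
\end{equation}
exists for every $t\in T$. By a diagonal argument, every infinite set has a convergent subset.

\begin{defn} \label{d:eq}
A tree $T$ is \emph{equitable} if for every convergent $L$ and every $\eta>0$ there is $p>0$ with the following property. For all
sufficiently large $n\in L$, at most $\eta|T(n)|$ nodes of $T(n)$ have an immediate successor $y$ with $\mu_L(y)<p/|T(n)|$.
\end{defn}

\begin{thm} \label{t:class}
For any trees $T_1,\dots,T_d$ the following are equivalent.
\begin{enumerate}
\item[(a)] Each $T_i$ is equitable.
\item[(b)] Every $D$ with $\limsup_n\dens(D(n))>0$ contains the level product of an infinite vector strong subtree.
\item[(c)] Every $D$ with $\limsup_n\dens(D(n))>0$ contains the level product of a vector strong subtree of height $2$.
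\end{enumerate}
\end{thm}

Thus the density theorem holds for a product exactly when it holds for each factor. Equitable trees can be far from homogeneous. For
instance, Galton--Watson trees without leaves are almost surely equitable under the usual moment condition, even if their degrees are
unbounded (see the appendix).

A spherically symmetric tree is equitable exactly when its branching is bounded, so Theorem \ref{t:DKK} fails as soon as $b(n)$ is
unbounded. The failure, however, is caused by sets which are dense on too few levels. Say that an infinite set $L\subseteq\nn$ has the
\emph{density property} for $(T_1,\dots,T_d)$ if every $D$ with $\inf_{n\in L}\dens(D(n))>0$ contains the level product of an infinite
vector strong subtree. Our central result measures how many levels are needed.

\begin{thm} \label{t:threshold}
Let $T_1,\dots,T_d$ be spherically symmetric with branching numbers $b_i(n)\geq 2$. Put $B(n)=b_1(n)\cdots b_d(n)$, and let
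$L\subseteq\nn$ be infinite.
\begin{enumerate}
\item[(i)] If $\sum_{n\in L}1/B(n)<\infty$, then $L$ does not have the density property, not even for subtrees of height $2$.
\item[(ii)] If $\sum_{n\in L}1/B(n)=\infty$ and $b_2,\dots,b_d$ are nondecreasing, then $L$ has the density property.
\item[(iii)] If $\sum_{n\in L}1/\big(B(n)(\log B(n))^d\big)=\infty$, then $L$ has the density property, with no monotonicity assumption.
\end{enumerate}
\end{thm}

For example, take $d$ copies of the tree with $b(n)=\lceil(n+2)^\theta\rceil$, where $\theta>0$. Then $\nn$ has the density property if
and only if $\theta\leq 1/d$. So here, in contrast with Theorem \ref{t:class}, the answer depends on the number of trees. We have not been
able to decide whether (ii) holds without monotonicity when $d\geq 2$. In that case (i) and (iii) leave a logarithmic gap.

Now let $(T_i)_{i\geq 1}$ be an infinite sequence of trees. Density on level $n$ then means the product of the uniform measures on the sets
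$T_i(n)$, and each $D(n)$ is assumed to be Borel. The trees cannot all be made to branch at once. Indeed, for dyadic trees, let $D(m)$
consist of the sequences of nodes that do not all have the digit $0$ at a common position. This set has measure one, yet $D$ contains no
level product of strong subtrees of height $2$. We therefore let the trees start branching one after another.

A \emph{staggered subtree} with levels $n_1<n_2<\cdots$ is a sequence $(S_i)_{i\geq1}$ with $S_i\subseteq\bigcup_kT_i(n_k)$ such that
$S_i$ is a chain with one node on each of the levels $n_1,\dots,n_i$, and from level $n_i$ on is a strong subtree of $T_i$ with level set
$\{n_i,n_{i+1},\dots\}$. Its level product is $\bigcup_k\prod_i\big(S_i\cap T_i(n_k)\big)$.

\begin{thm} \label{t:inf}
Let $(T_i)_{i\geq1}$ be spherically symmetric trees with nondecreasing branching numbers $b_i(n)\geq2$, and let $L\subseteq\nn$ be
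infinite. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $D$ with $\inf_{n\in L}\dens(D(n))>0$ contains the level product of a staggered subtree.
\item[(b)] $\sum_{n\in L}1/\big(b_1(n)\cdots b_j(n)\big)=\infty$ for every $j\geq1$.
\end{enumerate}
In particular, if all the trees are homogeneous, then every $D$ of positive upper density contains the level product of a staggered subtree.
\end{thm}

\subsection{Related work}

Density theorems for one tree go back to Bicker and Voigt \cite{BV}. Our counterexamples, which remove the cone above one immediate
successor, are in the spirit of theirs. Furstenberg and Weiss \cite{FW} found strong subtrees whose level sets are arithmetic progressions,
and Pach, Solymosi and Tardos \cite{PST} gave a combinatorial proof of their theorem. Fish and Skinner \cite{FS} have recently studied
subsets of products of trees that are generated by large sets of leaves.

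For several trees, the closest results are those of \cite{DKK,DKT1}, together with the density Carlson--Simpson theorem \cite{DKT2}, which
implies Theorem \ref{t:DKK}. In all of them the branching numbers are fixed and the number of trees is finite. Theorem \ref{t:threshold}
requires a different method, because the number of levels spent on one branching must be linear in $b_1\cdots b_d$. Theorem \ref{t:inf} is
a density counterpart of Laver's theorem \cite{La}, which gives perfect subtrees with a monochromatic level product for colorings of
products of infinitely many trees.

Some of our tools are classical. Counting complete partite hypergraphs by convexity is due to Erd\H{o}s \cite{Er}, and Claims
\ref{c:mono} and \ref{c:max} are standard properties of the associated norms (see \cite{Ha}). The random maps of \S 6 use systematic
sampling \cite{Ma}. The plan of passing to cones on which the set becomes larger follows \cite{DKK,DKT1}, although the quantity that
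increases here is not the density. We use no partition theorem, and so we also obtain a new proof of Theorem \ref{t:DKK}.

\subsection{Organization of the paper}

Notation is fixed in \S 2. In \S 3 we state a theorem about trees with arbitrary measures and reduce it to an extension property of
\emph{frames}. The proof of that property is outlined in \S 4. Its three steps, in \S 5--\S 7, are independent of one another and are
combined in \S 8. Theorems \ref{t:class}, \ref{t:threshold} and \ref{t:inf} are proved in \S 9. The appendix treats Galton--Watson trees.

\section{Background material}

We put $\nn=\{0,1,2,\dots\}$ and write $\avg$ for the average over a finite set.

\subsection{Trees and strong subtrees}

Level $n$ of a tree $T$ is denoted by $T(n)$, and $t\res n$ is the predecessor of $t$ on level $n$. A node counts as lying above itself.
A \emph{strong subtree} with level set $n_0<n_1<\cdots$ is a union of sets $S(k)\subseteq T(n_k)$ such that $S(0)$ is a singleton, and
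$S(k+1)$ consists of exactly one node above each immediate successor of each node of $S(k)$. The level set may be finite, and its
cardinality is the \emph{height} of the subtree.

\subsection{Flows}

A \emph{flow} on $T$ is a map $\mu:T\to[0,1]$ which equals $1$ at the root and satisfies $\mu(t)=\sum_y\mu(y)$, the sum being over the
immediate successors $y$ of $t$. It induces a probability measure on each level. The map $\mu_L$ in \eqref{e:limit} is a flow. So is
$t\mapsto1/|T(n)|$, $t\in T(n)$, when $T$ is spherically symmetric.

If $\mu(s)>0$, a \emph{random extension} of $s$ to level $m$ is a node $x\in T(m\,|\,s)$ chosen with probability $\mu(x)/\mu(s)$. A node
$t$ is \emph{$\beta$-regular} if $\mu(t)>0$ and $\mu(y)\geq\mu(t)/\beta$ for every immediate successor $y$ of $t$.

\subsection{Model trees}

Let $\ell\in\nn$, and let $\beta(n)$, $n\geq\ell$, be positive integers. The \emph{model tree} $U$ with branching $\beta$ consists of the
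sequences $(a_\ell,\dots,a_{n-1})$ of integers with $0\leq a_k<\beta(k)$, ordered by extension. We place such a sequence on level $n$, so
that the root is on level $\ell$. The immediate successors of $u\in U(n)$ are written $u\con a$, where $0\leq a<\beta(n)$.

\subsection{Elementary inequalities}

We will often use that a random variable $X$ with values in $[0,1]$ satisfies
\begin{equation} \label{e:markov}
\ave X\geq c\ \Longrightarrow\ \prob(X\geq c/2)\geq c/2.
\end{equation}

\begin{fact} \label{f:ineq}
Let $b\geq1$ and $g_0,\dots,g_{b-1}\in[0,1]$. Then
\begin{align}
\prod_a g_a^2&\geq 5\,(\avg_a g_a)^{2b}-4\avg_a\big(g_a^{2b}\big), \label{e:amgm}\\
(\avg_a g_a)^2&\leq\Big(1-\frac1b\Big)\avg_a\big(g_a^2\big)+\frac2b\Big(\prod_a g_a\Big)^{1/b}. \label{e:min}
\end{align}
\end{fact}

\begin{proof}
Inequality \eqref{e:amgm} is homogeneous, and trivial if all $g_a$ vanish. So we may rescale and write $g_a=1+h_a$ with $\sum_ah_a=0$.
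Put $s=\sum_ah_a^2$. By convexity, $\avg(g_a^{2b})\geq(1+s/b)^b\geq1+s$. Hence it suffices to show $\prod_ag_a^2\geq1-4s$. This is clear
if $s\geq1/4$. Otherwise $|h_a|\leq1/2$ for all $a$, so $\log(1+h_a)\geq h_a-h_a^2$ and $\prod_ag_a^2\geq e^{-2s}\geq1-2s$.

For \eqref{e:min}, assume that $g_0$ is the smallest of the numbers. Put $X=\avg g_a$ and $Y=X-g_0/b$. The Cauchy--Schwarz inequality gives
$Y^2\leq(1-1/b)\avg(g_a^2)$. Moreover $X^2-Y^2\leq2g_0/b$ and $g_0\leq(\prod_ag_a)^{1/b}$.
\end{proof}

\section{Frames}

Until the end of \S 8, the index set $I$ is either $\{1,\dots,d\}$ or $\{1,2,\dots\}$. For each $i\in I$ we fix a tree $T_i$, a flow
$\mu_i$ on $T_i$, and a sequence $\beta_i$ of positive integers. Put $B_j(n)=\beta_1(n)\cdots\beta_j(n)$.

\begin{defn}
Let $j\in I$. A finite set $W\subseteq\nn$ is a \emph{$j$-chain} if $\beta_2,\dots,\beta_j$ are nondecreasing on $W$. Its
\emph{$j$-weight} is $\sum_{n\in W}1/B_j(n)$. A set $M\subseteq\nn$ is \emph{large} if, for every $j\in I$, it contains $j$-chains of
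arbitrarily large $j$-weight.
\end{defn}

If the $\beta_i$ are nondecreasing for $i\geq2$, then $M$ is large exactly when the series $\sum_{n\in M}1/B_j(n)$ diverges for every
$j\in I$.

\begin{fact} \label{f:large}
\begin{enumerate}
\item[(i)] Finite sets are not large. If a finite union of sets is large, then one of the sets is large.
\item[(ii)] Let $M$ be large and $c>0$. Let $E_m$, $m\in M$, be events in a probability space with $\prob(E_m)\geq c$. Then there is an
outcome $\omega$ such that $\{m\in M:\omega\in E_m\}$ is large.
\end{enumerate}
\end{fact}

\begin{proof}
If $j'\leq j$, then a $j$-chain is a $j'$-chain, and its $j$-weight is at most its $j'$-weight. Subsets of chains are chains. These
remarks give (i).

For (ii), let $j_k=\min(k,|I|)$, and choose a $j_k$-chain $W_k\subseteq M$ of $j_k$-weight at least $k$. By \eqref{e:markov}, with
probability at least $c/2$ the set $\{m\in W_k:\omega\in E_m\}$ has $j_k$-weight at least $ck/2$. By Fatou's lemma, some $\omega$ has this
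property for infinitely many $k$.
\end{proof}

All our positive results follow from the next theorem.

\begin{thm} \label{t:master}
Let $L$ be large and $\ee>0$. For $n\in L$, let $D(n)$ be a Borel subset of $\prod_{i\in I}T_i(n)$ of measure at least $\ee$ with respect
to the product of the $\mu_i$. Assume that the $i$-th coordinate of every element of $D(n)$ is $\beta_i(n)$-regular, for every $i\in I$.
Then $D=\bigcup_{n\in L}D(n)$ contains the level product of an infinite vector strong subtree if $I$ is finite, and of a staggered subtree
if $I$ is infinite.
\end{thm}

Fix $L$ and $D$ as in the theorem. A frame records the cones in which a partly built subtree has to be continued.

\begin{defn}
A \emph{frame} on level $\ell$ is a family $F=(F_i)_{i\in I}$ of nonempty sets $F_i\subseteq T_i(\ell)$ of nodes of positive measure, all
but finitely many of which are singletons. A \emph{selector} for $F$ on level $m\geq\ell$ is a family $x=(x_{i,s})_{i\in I,\,s\in F_i}$
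with $x_{i,s}\in T_i(m\,|\,s)$. It is \emph{successful} if
\[ \prod_{i\in I}\{x_{i,s}:s\in F_i\}\subseteq D. \]
In a \emph{random selector} the $x_{i,s}$ are independent random extensions of the nodes $s$. Let $\rho_m(F)$ be the probability that a
random selector on level $m$ is successful. The frame is \emph{viable} if $\{m\in L:m\geq\ell,\ \rho_m(F)\geq c\}$ is large for some $c>0$.
\end{defn}

\begin{prop} \label{p:extend}
Let $F$ be a viable frame, and let $j\in I$ be such that $|F_i|=1$ for all $i>j$. Then there are a successful selector $x$ for $F$ on some
level $n\in L$, and a viable frame $F'$ on level $n+1$, such that:
\begin{enumerate}
\item[(a)] for $i\leq j$, the set $F'_i$ consists of all immediate successors of the nodes $x_{i,s}$, $s\in F_i$;
\item[(b)] for $i>j$, the set $F'_i$ consists of one immediate successor of the only node $x_{i,s}$.
\end{enumerate}
\end{prop}

The proposition is proved in \S 8. We first show that it suffices.

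\begin{proof}[Proof of Theorem \ref{t:master}]
The frame formed by the roots is viable, since $\rho_m\geq\ee$ for $m\in L$. Apply Proposition \ref{p:extend} repeatedly, each time to the
frame produced by the previous application. In the $k$-th application take $j=d$ if $I=\{1,\dots,d\}$, and $j=k$ if $I$ is infinite. This
gives successful selectors $x^1,x^2,\dots$ on levels $n_1<n_2<\cdots$. Let $S_i$ consist of all the nodes $x^k_{i,s}$. By (a) and (b),
$(S_i)_{i\in I}$ is a subtree of the required kind. Its level product lies in $D$ because the selectors are successful.
\end{proof}

\section{Outline of the argument}

A successful selector for a viable frame is easy to find. The difficulty is to find one whose immediate successors form a viable frame
again, and to do so with only the divergence of $\sum1/B_j(n)$ at our disposal.

\subsection*{Step 1}
We find a finite set $W$ of levels and a large set of later levels $m$ with the following property. With probability bounded below, a
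random selector on level $m$ is successful, and its restrictions are successful on a subset of $W$ of large weight.

\subsection*{Step 2}
It is tempting to treat the cones above the nodes of $F$ as separate trees. This would replace $B_j(n)$ by
$\prod_{i\leq j}\beta_i(n)^{|F_i|}$, and the series might then converge. Instead we parametrize all the cones in $T_i$ by a single model
tree, through independent random maps. The same maps remove the irregularities of the trees and dispose of the trees with $i>j$.

\subsection*{Step 3}
We are left with a dense subset $A$ of one level of a product of $j$ model trees. We follow a branch along which a box norm of $A$
increases. If branching is impossible at a node on level $n$, the norm grows by a factor $\exp(10^{-j}/B_j(n))$. The order of the norm has
to match the branching numbers on level $n$. Since box norms increase with their order, the gains accumulate along a chain. The norms are
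at most $1$, so branching is possible at one of the nodes supplied by Step 1.

\section{Step 1: choosing the window}

\begin{lem} \label{l:window}
Let $0<c\leq1$, and put $q=\lceil4/c\rceil$ and $\delta=c/(2q^2)$. Let $j\in I$ and $K>0$. Assume that $M$ is large and that $E_m$,
$m\in M$, are events of probability at least $c$. Then there are a $j$-chain $W\subseteq M$ and a large set $M'\subseteq M$ with
$\min M'>\max W$ such that, for every $m\in M'$,
\begin{equation} \label{e:window}
\prob\Big(E_m\cap\Big\{\sum_{n\in W}\frac{\mathbf{1}_{E_n}}{B_j(n)}\geq K\Big\}\Big)\geq\delta.
\end{equation}
\end{lem}

It is important that $\delta$ does not depend on $K$.

\subsection{Proof of Lemma \ref{l:window}}

For a $j$-chain $W\subseteq M$ of $j$-weight $w\geq2K/c$, put
\[ G_W=\Big\{\sum_{n\in W}\frac{\mathbf{1}_{E_n}}{B_j(n)}\geq\frac{cw}{2}\Big\},\qquad M_W=\{m\in M:\prob(E_m\cap G_W)\geq\delta\}. \]
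By \eqref{e:markov} we have $\prob(G_W)\geq c/2$. If some $M_W$ is large, we take $M'=\{m\in M_W:m>\max W\}$ and we are done.

Suppose that no $M_W$ is large. By Fact \ref{f:large}(i), we can choose such chains $W_1,\dots,W_q$ successively, with $W_k$ disjoint from
$M_{W_h}$ for all $h<k$. If $h<k$ and $w$ is the $j$-weight of $W_k$, then
\[ \prob(G_{W_h}\cap G_{W_k})\leq\frac{2}{cw}\sum_{m\in W_k}\frac{\prob(E_m\cap G_{W_h})}{B_j(m)}\leq\frac{2\delta}{c}. \]
By inclusion and exclusion, the union of the events $G_{W_k}$ has probability at least $qc/2-q^2\delta/c\geq3/2$. This is impossible.

\section{Step 2: covering a cone by a model tree}

\begin{lem} \label{l:cover}
Let $\mu$ be a flow on a tree $T$, let $s\in T(\ell)$ with $\mu(s)>0$, and let $U$ be a model tree with root on level $\ell$ and branching
$\beta$. Let $\theta_u$, $u\in U$, be independent and uniform in $[0,1)$. There is a random map $\varphi:U\to T$ with the following
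properties.
\begin{enumerate}
\item[(i)] It sends the root to $s$, preserves levels and order, and takes only values of positive measure. Its restriction to $U(n)$
depends only on the $\theta_u$ with $u$ on levels less than $n$.
\item[(ii)] If $u\in U(n)$ and $\varphi(u)$ is $\beta(n)$-regular, then every immediate successor of $\varphi(u)$ is of the form
$\varphi(u\con a)$.
\item[(iii)] Let $n\leq m$, and let $v_1,\dots,v_r\in U(m)$ have distinct predecessors on level $n$. Conditionally on the $\theta_u$ with
$u$ on levels less than $n$, the nodes $\varphi(v_k)$ are independent, and $\varphi(v_k)$ is a random extension of $\varphi(v_k\res n)$.
\end{enumerate}
\end{lem}

\subsection{Proof of Lemma \ref{l:cover}}

For every $t\in T$ with $\mu(t)>0$, fix a partition of $[0,1)$ into half-open intervals $J_y$ of length $\mu(y)/\mu(t)$, where $y$ runs
over the immediate successors of $t$. Send the root to $s$. If $u\in U(n)$ and $\varphi(u)=t$, let $\varphi(u\con a)$ be the immediate
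successor $y$ of $t$ for which
\[ \theta_u+\frac{a}{\beta(n)}\ \ (\mathrm{mod}\ 1)\ \in\ J_y. \]

Property (i) is clear. A half-open interval of length at least $1/\beta(n)$ contains one of these $\beta(n)$ equally spaced points, which
gives (ii). Each of the points is uniform in $[0,1)$, so along any branch of $U$ the map $\varphi$ makes successive random extensions.
Finally, the paths from $v_k\res n$ to $v_k$ use disjoint sets of variables $\theta_u$. This gives (iii).

\section{Step 3: finding a branching node}

Let $\ell<m$ and $j\in I$. For $i\leq j$, let $U_i$ be the model tree with root on level $\ell$ and branching $\beta_i$. Put
$\bfU(n)=U_1(n)\times\dots\times U_j(n)$, and fix $A\subseteq\bfU(m)$.

Let $\bfu=(u_1,\dots,u_j)\in\bfU(n)$ with $n<m$. For every $i\leq j$ and $a<\beta_i(n)$, choose a node $v_{i,a}\in U_i(m)$ above
$u_i\con a$, uniformly and independently. Define
\begin{equation} \label{e:tau}
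\tau_A(\bfu)=\prob\big((v_{1,a_1},\dots,v_{j,a_j})\in A\text{ for all }a_1,\dots,a_j\big).
\end{equation}
This is the proportion of the vector strong subtrees with root $\bfu$ and levels $n,m$ whose top level product lies in $A$.

\begin{lem} \label{l:branch}
Assume that $\dens(A)\geq\ee>0$. Let $W\subseteq\{\ell,\dots,m-1\}$ be a $j$-chain, and let $C\subseteq\bigcup_{n\in W}\bfU(n)$. Assume
that every $\bfv\in A$ satisfies
\begin{equation} \label{e:heavy}
\sum_{n\in W:\ \bfv\upharpoonright n\in C}\frac{1}{B_j(n)}>10^j\log(1/\ee).
\end{equation}
Then there are $n\in W$ and $\bfu\in C\cap\bfU(n)$ with
\begin{equation} \label{e:gamma}
\tau_A(\bfu)\geq4^{-\beta_1(n)}\,\ee^{\,2^jB_j(n)}.
\end{equation}
\end{lem}

\subsection{Box norms}

Let $\bfr=(r_1,\dots,r_j)$ be positive integers, and let $\bfu\in\bfU(n)$ with $n\leq m$. Choose nodes $v_{i,k}\in U_i(m)$ above $u_i$, for
$i\leq j$ and $1\leq k\leq r_i$, uniformly and independently. Let $P_\bfr(\bfu)$ be the probability that all the tuples
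$(v_{1,k_1},\dots,v_{j,k_j})$ lie in $A$, and put
\[ N_\bfr(\bfu)=P_\bfr(\bfu)^{1/(r_1\cdots r_j)}. \]
For $\bfr=(1,\dots,1)$ this is the relative density of $A$ above $\bfu$.

\begin{claim} \label{c:mono}
$N_\bfr(\bfu)$ is nondecreasing in each $r_i$.
\end{claim}

\begin{proof}
Condition on the nodes chosen in the trees other than $U_i$. Let $g$ be the probability that one uniform node above $u_i$ completes all the
tuples of these nodes to elements of $A$. Then $P_\bfr(\bfu)=\ave\,g^{r_i}$, and $(\ave\,g^r)^{1/r}$ is nondecreasing in $r$.
\end{proof}

Now let $n<m$. A \emph{pattern} is a tuple $\lambda$ of maps $\lambda_i:\{1,\dots,r_i\}\to\{0,\dots,\beta_i(n)-1\}$. Define $P(\lambda)$ as
we defined $P_\bfr(\bfu)$, but with $v_{i,k}$ chosen above $u_i\con\lambda_i(k)$. Then $P_\bfr(\bfu)$ is the average of $P(\lambda)$ over
all patterns.

Fix $i$, and condition on the nodes chosen in the other trees. Let $g_a$ be the probability that a uniform node above $u_i\con a$ completes
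all the tuples of these nodes to elements of $A$. Then
\begin{equation} \label{e:factor}
P(\lambda)=\ave\prod_{k=1}^{r_i}g_{\lambda_i(k)},
\end{equation}
and the joint distribution of the $g_a$ does not depend on $\lambda_i$. Let $Q$ be the maximum of $P_\bfr(\bfu')$ over the \emph{children}
$\bfu'=(u_1\con a_1,\dots,u_j\con a_j)$ of $\bfu$.

\begin{claim} \label{c:max}
We have $P(\lambda)\leq Q$ for every pattern $\lambda$. In particular, $P_\bfr(\bfu)\leq Q$.
\end{claim}

\begin{proof}
By \eqref{e:factor} and the inequality of arithmetic and geometric means, $P(\lambda)\leq\max_a\ave\,g_a^{r_i}$. So $\lambda_i$ can be
replaced by a constant map without decreasing $P(\lambda)$. Do this for $i=1,\dots,j$ in turn. When all the maps are constant,
$P(\lambda)=P_\bfr(\bfu')$ for some child $\bfu'$.
\end{proof}

The next claim is the heart of the matter. Put
\begin{equation} \label{e:scale}
\bfr(n)=\big(2,\,2\beta_2(n),\,\dots,\,2\beta_j(n)\big).
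\end{equation}

\begin{claim} \label{c:gain}
Let $\bfu\in\bfU(n)$ and $\bfr=\bfr(n)$. Assume that $N_\bfr(\bfu)\geq\ee$ and that \eqref{e:gamma} fails. Then some child $\bfu'$ of
$\bfu$ satisfies
\[ N_\bfr(\bfu')\geq\exp\Big(\frac{1}{10^jB_j(n)}\Big)\,N_\bfr(\bfu). \]
\end{claim}

\begin{proof}
Write $\beta_i$ for $\beta_i(n)$, and put $R=r_1\cdots r_j=2^j\beta_2\cdots\beta_j$. For $2\leq i\leq j$, fix a map $\lambda_i^*$ that takes
each value exactly twice. For $1\leq h\leq j$, let $\sigma_h$ be the average of $P(\lambda)$ over the patterns with
$\lambda_i=\lambda_i^*$ for $2\leq i\leq h$. Thus $\sigma_1=P_\bfr(\bfu)$.

Let $2\leq h\leq j$. Apply \eqref{e:factor} with $i=h$, and include in the expectation the random choice of $\lambda_1$ and of
$\lambda_{h+1},\dots,\lambda_j$. We get
\[ \sigma_{h-1}=\ave(\avg_ag_a)^{2\beta_h},\qquad\sigma_h=\ave\prod_ag_a^2,\qquad\ave\avg_a\big(g_a^{2\beta_h}\big)\leq Q, \]
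the last by Claim \ref{c:max}. By \eqref{e:amgm}, $\sigma_h\geq5\sigma_{h-1}-4Q$, that is, $Q-\sigma_h\leq5(Q-\sigma_{h-1})$. Hence
\begin{equation} \label{e:five}
Q-\sigma_j\leq5^{j-1}(Q-\sigma_1).
\end{equation}

Next apply \eqref{e:factor} with $i=1$, taking $\lambda_i=\lambda_i^*$ for all $i\geq2$. Now
\[ \sigma_j=\ave(\avg_ag_a)^2,\qquad\ave\avg_a\big(g_a^2\big)\leq Q,\qquad\ave\prod_ag_a\leq\tau_A(\bfu). \]
The last inequality holds because its left side is the probability in \eqref{e:tau} with two nodes, instead of one, above each immediate
successor of $u_2,\dots,u_j$. Since \eqref{e:gamma} fails,
\[ \tau_A(\bfu)^{1/\beta_1}\leq\ee^R/4\leq P_\bfr(\bfu)/4\leq Q/4. \]
By \eqref{e:min} and Jensen's inequality,
\[ \sigma_j\leq\Big(1-\frac{1}{\beta_1}\Big)Q+\frac{2}{\beta_1}\tau_A(\bfu)^{1/\beta_1}\leq\Big(1-\frac{1}{2\beta_1}\Big)Q. \]
Together with \eqref{e:five}, this gives $P_\bfr(\bfu)\leq Q\exp\big(-1/(2\cdot5^{j-1}\beta_1)\big)$. Take $R$-th roots, and note that
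$2\cdot5^{j-1}\beta_1R\leq10^jB_j(n)$.
\end{proof}

\subsection{Proof of Lemma \ref{l:branch}}

Suppose that \eqref{e:gamma} fails for every element of $C$. For $\ell\leq n\leq m$, let $\bfr_n=\bfr(n')$, where $n'$ is the largest
element of $W$ not exceeding $n$. If there is no such element, let $\bfr_n=(1,\dots,1)$. Because $W$ is a $j$-chain, the sequence
$(\bfr_n)$ is nondecreasing in every coordinate.

Let $\bfu_\ell$ be the tuple of roots, and let $\bfu_{n+1}$ be a child of $\bfu_n$ that maximizes $N_{\bfr_n}$. Put
$\alpha_n=N_{\bfr_n}(\bfu_n)$. By Claims \ref{c:mono} and \ref{c:max},
\[ \ee\leq\alpha_\ell\leq\alpha_{\ell+1}\leq\dots\leq\alpha_m\leq1. \]
In particular $\alpha_m>0$, and so $\bfu_m\in A$. Whenever $\bfu_n\in C$, Claims \ref{c:gain} and \ref{c:mono} give
$\alpha_{n+1}\geq\exp(10^{-j}/B_j(n))\,\alpha_n$. Applying \eqref{e:heavy} to $\bfv=\bfu_m$, we obtain $\alpha_m>1$, a contradiction.

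\section{Extending a frame}

We now prove Proposition \ref{p:extend}. Let $F$ be on level $\ell$. Fix $0<c\leq1$ and a large set $M\subseteq L$ such that $m\geq\ell$
and $\rho_m(F)\geq c$ for all $m\in M$.

\subsection{The random maps}

For $i\leq j$, let $U_i$ be the model tree with root on level $\ell$ and branching $\beta_i$. For $i>j$, let $U_i$ be the model tree with
root on level $\ell$ and branching $1$; it has one node on each level. For each $i\in I$ and $s\in F_i$, let $\varphi_{i,s}:U_i\to T_i$ be
the map of Lemma \ref{l:cover} that sends the root to $s$. We take these maps to be independent.

As before, put $\bfU(n)=U_1(n)\times\dots\times U_j(n)$. Given $\bfu\in\bfU(n)$ and $i>j$, let $u_i$ denote the only node of $U_i(n)$.
Define
\[ \Phi(\bfu)=\big(\varphi_{i,s}(u_i)\big)_{i\in I,\,s\in F_i}. \]
By Lemma \ref{l:cover}(iii), for each fixed $\bfv\in\bfU(m)$ the family $\Phi(\bfv)$ is a random selector for $F$ on level $m$. Its
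restriction to a lower level $n$ is $\Phi(\bfv\res n)$.

\subsection{Choosing the node}

Let $E_m$ be the event that $\Phi$ maps the all-zero element of $\bfU(m)$ to a successful selector. Then $\prob(E_m)=\rho_m(F)\geq c$ for
$m\in M$. Let $\delta$ be as in Lemma \ref{l:window}, and apply that lemma with
\[ K=10^j\log(2/\delta)+1. \]
We obtain $W$ and $M'$. For $m\in M'$, define the random sets
\begin{align*}
C&=\Big\{\bfu\in\bigcup_{n\in W}\bfU(n):\Phi(\bfu)\text{ is successful}\Big\},\\
A_m&=\Big\{\bfv\in\bfU(m):\Phi(\bfv)\text{ is successful and }\sum_{n\in W:\ \bfv\upharpoonright n\in C}\frac{1}{B_j(n)}\geq K\Big\}.
\end{align*}
The distribution of $\Phi(\bfv)$ is the same for all $\bfv\in\bfU(m)$. So \eqref{e:window} gives $\ave\,\dens(A_m)\geq\delta$, and by
\eqref{e:markov} we have $\dens(A_m)\geq\delta/2$ with probability at least $\delta/2$. When this happens, Lemma \ref{l:branch} with
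$\ee=\delta/2$ yields some $\bfu\in C$ with $\tau_{A_m}(\bfu)\geq\gamma$. Here $\gamma>0$ is the minimum over $n\in W$ of the right side of
\eqref{e:gamma}.

Neither $\gamma$ nor the finite set $\bigcup_{n\in W}\bfU(n)$ depends on $m$. Hence, by Fact \ref{f:large}(i), there are a constant
$c_1>0$, a level $n\in W$, a nonrandom tuple $\bfu\in\bfU(n)$ and a large set $M''\subseteq M'$ such that
\begin{equation} \label{e:fixed}
\ave\big[\mathbf{1}_{\{\bfu\in C\}}\,\tau_{A_m}(\bfu)\big]\geq c_1\qquad\text{for every }m\in M''.
\end{equation}

\subsection{The new frame}

Define a random frame $F'$ on level $n+1$ by
\[ F'_i=\{\varphi_{i,s}(u'):s\in F_i\text{ and }u'\text{ is an immediate successor of }u_i\}. \]
If $\bfu\in C$, then $x=\Phi(\bfu)$ is successful. In that case each $x_{i,s}$ is the $i$-th coordinate of an element of $D(n)$, so it is
$\beta_i(n)$-regular. By Lemma \ref{l:cover}(ii), $x$ and $F'$ then satisfy (a) and (b) of Proposition \ref{p:extend}. It remains to find
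an outcome for which $\bfu\in C$ and $F'$ is viable.

Let $\mathcal{F}$ be the $\sigma$-algebra generated by the variables $\theta$ that the maps $\varphi_{i,s}$ use on levels at most $n$.
Both $F'$ and the event $\{\bfu\in C\}$ are $\mathcal{F}$-measurable.

\begin{claim} \label{c:transfer}
For every $m\in M''$ we have $\ave[\tau_{A_m}(\bfu)\,|\,\mathcal{F}]\leq\rho_m(F')$.
\end{claim}

\begin{proof}
Condition on $\mathcal{F}$. Fix a node $v_{i,a}\in U_i(m)$ above each immediate successor $u_i\con a$ of $u_i$, for every $i\in I$. (For
$i>j$ there is no choice.) By \eqref{e:tau}, it suffices to show that the event
\[ H=\big\{(v_{1,a_1},\dots,v_{j,a_j})\in A_m\text{ for all }a_1,\dots,a_j\big\} \]
has conditional probability at most $\rho_m(F')$.

Let $y\in F'_i$, and let $s\in F_i$ be the node below $y$. Let $a(y)$ be the least $a$ with $\varphi_{i,s}(u_i\con a)=y$, and put
$z_{i,y}=\varphi_{i,s}(v_{i,a(y)})$. Distinct nodes $y\in F_i'$ give distinct pairs $(s,a(y))$. So, by Lemma \ref{l:cover}(iii) and the
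independence of the maps, $z=(z_{i,y})$ is conditionally a random selector for $F'$ on level $m$.

Assume that $H$ occurs, and pick any $y_i\in F'_i$ for each $i\in I$. The tuple $\bfv=(v_{1,a(y_1)},\dots,v_{j,a(y_j)})$ lies in $A_m$, so
$\Phi(\bfv)$ is successful. The point $(z_{i,y_i})_{i\in I}$ belongs to the product determined by $\Phi(\bfv)$, and therefore to $D$. Thus
$H$ implies that $z$ is successful, and the claim follows.
\end{proof}

By \eqref{e:fixed}, Claim \ref{c:transfer} and \eqref{e:markov},
\[ \prob\big(\bfu\in C\text{ and }\rho_m(F')\geq c_1/2\big)\geq c_1/2\qquad\text{for every }m\in M''. \]
By Fact \ref{f:large}(ii), there is an outcome that belongs to these events for a large set of $m$. For this outcome $\bfu\in C$ and $F'$
is viable. This proves Proposition \ref{p:extend}, and with it Theorem \ref{t:master}.

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t:class}}

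Assume (a), and let $D$ be as in (b). Choose $\ee>0$ and an infinite set $L$, convergent for all the trees, with $\dens(D(n))\geq\ee$ for
$n\in L$. Let $\mu_i$ be the flow \eqref{e:limit} on $T_i$. Put $\eta=\ee/(4d)$, and take $p>0$ as in Definition \ref{d:eq} for all $d$
trees.

Call $t\in T_i(n)$ \emph{good} if $\mu_i(t)\leq1/(\eta|T_i(n)|)$ and every immediate successor $y$ of $t$ satisfies
$\mu_i(y)\geq p/|T_i(n)|$. The first condition fails for at most $\eta|T_i(n)|$ nodes, by Markov's inequality. After deleting finitely many
elements of $L$, the same is true of the second condition for all $n\in L$. Hence the set $D'(n)$ of elements of $D(n)$ with only good
coordinates has density at least $\ee/2$.

A good node has measure at least $p/|T_i(n)|$, so $D'(n)$ has product measure at least $p^d\ee/2$. A good node is also $\beta$-regular for
$\beta=\lceil1/(p\eta)\rceil$. If all the sequences $\beta_i$ equal this constant, then every infinite set is large. Theorem
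\ref{t:master} applied to $D'$ gives (b).

Clearly (b) implies (c). Finally, suppose that some $T=T_i$ is not equitable, as witnessed by $L$ and $\eta$. Put $p_k=\eta2^{-k-1}$ for
$k\geq1$. We choose recursively levels $n_1<n_2<\cdots$ in $L$, sets $A_k\subseteq T(n_k)$ of density greater than $\eta$, and sets $Y_k$
consisting of one immediate successor $y$ of each node of $A_k$, with $\mu_L(y)<p_k/|T(n_k)|$. Then $\mu_L(Y_k)<p_k$. By \eqref{e:limit},
we can take $n_k$ so large that, for each $h<k$, the proportion of $T(n_k)$ lying above $Y_h$ is less than $p_h$.

Remove from $A_k$ the nodes above $Y_1\cup\dots\cup Y_{k-1}$. The remaining set $A'_k$ has density at least $\eta/2$. The union of the sets
$A'_k$ contains no strong subtree of height $2$, since each of its nodes has an immediate successor with no node of the union above it.
The set $D$ of all tuples whose $i$-th coordinate lies in this union violates (c).

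\subsection{Proof of Theorem \ref{t:threshold}}

Identify $T_i$ with the model tree with root on level $0$ and branching $b_i$.

(i) For $m\in L$, let $D(m)$ consist of the tuples for which there is no $n\in L$, $n<m$, such that all $d$ nodes have the digit $0$ at
position $n$. For $m\notin L$, let $D(m)$ be empty. Then, for $m\in L$,
\[ \dens(D(m))\geq\prod_{n\in L}\Big(1-\frac{1}{B(n)}\Big)>0. \]
Suppose that $D$ contains the level product of a vector strong subtree with levels $n<m$. Then $n,m\in L$. Each of the $d$ subtrees has a
node on level $m$ with the digit $0$ at position $n$, and the tuple of these nodes is not in $D$. This is a contradiction.

(ii) With the uniform flow, every node of $T_i(n)$ is $b_i(n)$-regular. Take $\beta_i=b_i$. Then $L$ is large, and Theorem \ref{t:master}
applies.

(iii) By (ii), we may assume that $d\geq2$. Take $\beta_1=b_1$. For $i\geq2$, let $\beta_i(n)$ be the least power of $2$ which is at least
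$b_i(n)$. By Theorem \ref{t:master}, it suffices to show that $L$ is large. For positive integers $\mathbf{k}=(k_2,\dots,k_d)$, let
$L_{\mathbf{k}}$ be the set of $n\in L$ with $\beta_i(n)=2^{k_i}$ for all $i\geq2$. Every finite subset of $L_{\mathbf{k}}$ is a
$d$-chain. If $L$ were not large, the sums $\sum_{n\in L_{\mathbf{k}}}1/B(n)$ would therefore be bounded by a constant $K$ independent of
$\mathbf{k}$. Since $\log_2B(n)\geq\max_ik_i$ on $L_{\mathbf{k}}$, we would get
\[ \sum_{n\in L}\frac{1}{B(n)(\log_2B(n))^d}\leq K\sum_{\mathbf{k}}\big(\max_ik_i\big)^{-d}<\infty, \]
because $\mathbf{k}$ has only $d-1$ coordinates. This contradicts the hypothesis.

\subsection{Proof of Theorem \ref{t:inf}}

If (b) holds, then $L$ is large for $\beta_i=b_i$, and Theorem \ref{t:master} with the uniform flows gives (a).

Suppose that the series in (b) converges for some $j$. Define $D$ by imposing the condition from the proof of Theorem
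\ref{t:threshold}(i) on the first $j$ coordinates only. In a staggered subtree, each of $S_1,\dots,S_j$ branches fully between the levels
$n_j$ and $n_{j+1}$. So the same argument shows that its level product is not contained in $D$, and (a) fails.

For homogeneous trees, (b) holds for every infinite $L$. This gives the last assertion.

\section{Appendix: Galton--Watson trees are equitable}

Let $T$ be a Galton--Watson tree whose offspring distribution $\xi$ satisfies $\xi\geq1$, $1<\kappa=\ave\,\xi<\infty$ and
$\ave\,\xi\log\xi<\infty$. We show that $T$ is almost surely equitable.

By the Kesten--Stigum theorem \cite{KS}, almost surely the limit $Z_t=\lim_m|T(m\,|\,t)|/\kappa^{m-n}$ exists and is positive and finite,
for every $n$ and every $t\in T(n)$. Let $Z$ be its value at the root. Then every infinite $L$ is convergent, and
$\mu_L(y)=Z_y/(\kappa^{n+1}Z)$ for $y\in T(n+1)$. Since $|T(n)|/\kappa^n\to Z$, for all large $n$ we have
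\[ |T(n)|\,\mu_L(y)\geq\frac{Z_y}{2\kappa}\qquad\text{for every }y\in T(n+1). \]

Call $t\in T(n)$ \emph{bad} if some immediate successor $y$ of $t$ has $Z_y<2\kappa p$. Given the tree up to level $n$, the nodes of $T(n)$
are bad independently, with a common probability that tends to $0$ with $p$. Given $\eta>0$, choose $p$ so that this probability is at most
$\eta/2$. By Chebyshev's inequality, the probability that $|T(n)|\geq n^2$ and more than $\eta|T(n)|$ nodes of $T(n)$ are bad is at most
$1/(\eta n)^2$. Almost surely $|T(n)|\geq n^2$ for all large $n$. The Borel--Cantelli lemma, applied for $\eta=1,1/2,1/3,\dots$, completes
the proof.

\end{document}
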